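\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{unnumberedtheorem}{Theorem}
\newtheorem*{unnumberedcorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{const}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\E}{\widehat{\omega\mathcal E}}
\newcommand{\tr}[1]{\tau^{\mathrm i}_{\leq #1}}
\newcommand{\omegat}{\texorpdfstring{$\omega$}{omega}}
\DeclareMathOperator{\id}{id}

\title[An elementary contraction of the walking \omegat-equivalence]{An elementary contraction of the coherent walking \omegat-equivalence}
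\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hadzihasanovic, Loubaton, Ozornova and Rovelli that the strict $\omega$-category freely generated by a bi-invertible $1$-cell is contractible. The argument is an induction on dimension which starts from the definitions and uses no model structure.
\end{abstract}

\maketitle

\section*{Introduction}

A cell of a strict $\omega$-category is an \emph{$\omega$-equivalence} if it has an inverse up to higher cells which are themselves $\omega$-equivalences. For the witnesses of this property to be essentially unique, the $\omega$-category that they freely generate should be \emph{contractible}, that is, weakly equivalent to a point in the canonical model structure of \cite{LMW}. With two-sided inverses this fails already for $2$-categories. Ozornova and Rovelli \cite[Construction~1.5.13]{OR} proposed to keep left and right inverses apart in every dimension, which leads to a polygraph $\E$ with two objects. We know of two proofs that $\E$ is contractible.
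\begin{itemize}[leftmargin=*, label={>>}]
\item The original one, by Hadzihasanovic, Loubaton, Ozornova and Rovelli \cite{HLOR}, builds a marked version of $\E$ out of acyclic cofibrations in a left semi-model structure of Henry and Loubaton \cite{HL}, and then passes back to the canonical model structure.
\item Fujii, Hoshino and Maehara \cite{FHM} characterize $\omega$-equifibrations by a lifting property and show that, between strict $\omega$-categories, they are the fibrations of the canonical model structure. Contractibility follows as a corollary.
\end{itemize}
Besides a model structure, both use the theorem that coinductive bi-invertibility agrees with coinductive invertibility (cf.~\cite{Rice}). In this note we give a proof that needs neither.

\begin{unnumberedtheorem}
The $\omega$-category $\E$ is contractible, and hence is a model for the coherent walking $\omega$-equivalence.
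\end{unnumberedtheorem}

The same argument covers the intelligent truncations.

\begin{unnumberedcorollary}
For every $n>0$, the $n$-category $\tr n\E$ is contractible.
\end{unnumberedcorollary}

The idea is to study $\omega$-functors from $\E$ to an arbitrary $n$-category $\cD$ whose cells are weakly invertible. Such an $\omega$-functor consists of three $1$-cells and two further $\omega$-functors from $\E$ to homs of $\cD$, which are $(n-1)$-categories. Homotopies obey the same recursion. One can therefore build a homotopy between two such $\omega$-functors by induction on $n$, and the inductive step amounts to solving two equations in a $2$-category (Proposition~\ref{extension}). In particular the quotient map $\E\to\tr n\E$ is homotopic to a constant, which forces it to identify parallel $n$-cells.

Everything we need is proved below, but several ingredients are adapted from earlier work. The cylinders that define homotopies are those of M\'etayer \cite{Metayer}, described recursively as in \cite[\S4.4]{LMW}; we obtain their axioms from Ehresmann's double category of squares in a $2$-category \cite{Ehresmann}. Lemmas~\ref{division}, \ref{cancellation} and~\ref{transport} are easy cases of the division and transport lemmas of \cite[\S4]{LMW}. Proposition~\ref{Egroupoidal} is proved by other means in \cite[\S1]{HLOR}. Proving acyclicity by defining a contraction on generators is a standard method in rewriting \cite{GM}. The principle that left and right inverses can be treated independently underlies both earlier proofs, as well as \cite[Theorem~4.3.2]{HoTT}.

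\section{The walking \omegat-equivalence}

\subsection{Conventions on \omegat-categories}

All $\omega$-categories and $\omega$-functors are strict, as in \cite[\S3.2]{LMW}. We use the following notation.
\begin{itemize}[leftmargin=*, label={>>}]
\item The $k$-dimensional domain and codomain of a cell $x$ are $d_k^-x$ and $d_k^+x$, and $y*_kx$ is defined when $d_k^+x=d_k^-y$. In a composite, a cell may stand for one of its iterated identities. We shorten $y*_0x$ to $yx$, and juxtaposition binds more tightly than any other operation. Two $k$-cells are \emph{parallel} if $k=0$ or if they have the same domain and the same codomain.
\item The $k$-cells of the \emph{hom} $\cD(a,b)$ are the $(k+1)$-cells $x$ of $\cD$ with $d_0^-x=a$ and $d_0^+x=b$. An \emph{$n$-category} is an $\omega$-category with only identities above dimension $n$. For $n>0$, this is the same as a category enriched in $(n-1)$-categories.
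\item The \emph{suspension} $\Sigma\cA$ has two objects and one $(k+1)$-cell $\Sigma x$ from the first to the second for each $k$-cell $x$ of $\cA$. An $\omega$-functor $\Sigma\cA\to\cD$ is a pair of objects $a,b$ together with an $\omega$-functor $\cA\to\cD(a,b)$. In particular, $\Sigma$ preserves sequential colimits.
\item For parallel $n$-cells, $x\sim y$ means that there exists an $(n+1)$-cell $x\to y$, on which no condition is imposed. This relation is reflexive, transitive, and compatible with $*_k$ for all $k<n$.
\item When $\sim$ is symmetric, the \emph{intelligent truncation} $\tr n\cD$ is the $n$-category which agrees with $\cD$ below dimension $n$ and whose $n$-cells are the $\sim$-classes of $n$-cells of $\cD$. The quotient $\omega$-functor $\cD\to\tr n\cD$ is surjective in each dimension.
\end{itemize}

\begin{rmk}\label{contractible}
By definition \cite[\S4]{LMW}, a weak equivalence of the canonical model structure is an $\omega$-functor which is surjective up to $\omega$-equivalence on objects, and on the cells between any two given parallel cells. The terminal $\omega$-category $\cC_0$ has one cell in each dimension. Thus $\cD\to\cC_0$ is a weak equivalence exactly when $\cD$ is non-empty and $x\sim y$ for all parallel cells $x,y$ of $\cD$.
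\end{rmk}

\subsection{Groupoidal \omegat-categories}

The following are the quasi-strict $\infty$-groupoids of \cite[\S6]{Ara}. Since the condition is imposed on all cells at once, it involves no coinduction.

\begin{defn}\label{groupoidal}
An $\omega$-category is \emph{groupoidal} if, for every $n>0$ and every $n$-cell $x\colon a\to b$, there is an $n$-cell $\bar x\colon b\to a$ such that
\[
\bar x*_{n-1}x\sim\id_a\quad\text{and}\quad x*_{n-1}\bar x\sim\id_b.
\]
\end{defn}

If $\cD$ is groupoidal, then $\sim$ is symmetric, and the homs and the truncations of $\cD$ are groupoidal.

\begin{lem}\label{division}
Let $\cD$ be groupoidal. In the $2$-category $\tr2\cD$, every $2$-cell is invertible, and composition with a $1$-cell, on either side, is a full functor between hom-categories.
\end{lem}

\begin{proof}
Definition~\ref{groupoidal} says for $n=2$ that the $2$-cells of $\tr2\cD$ are invertible, and then for $n=1$ that its $1$-cells are equivalences. Composition with an equivalence is an equivalence of hom-categories.
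\end{proof}

\begin{lem}\label{cancellation}
Let $n>0$, and let $x,y$ be parallel $n$-cells of a groupoidal $n$-category $\cD$. If $xu=yu$ for some $1$-cell $u$, then $x=y$.
\end{lem}

\begin{proof}
We use induction on $n$. Choose a $2$-cell $\varepsilon\colon u\bar u\to\id$. If $n=1$, then $\varepsilon$ is an identity, so $x=xu\bar u=yu\bar u=y$. If $n>1$, put $r^\pm\coloneqq d_1^\pm x=d_1^\pm y$. The interchange law, applied to $x\varepsilon$ and to $y\varepsilon$, gives
\[
x*_1r^-\varepsilon=r^+\varepsilon*_1xu\bar u=r^+\varepsilon*_1yu\bar u=y*_1r^-\varepsilon.
\]
In the groupoidal $(n-1)$-category $\cD(d_0^-x,d_0^+x)$, the cells $x,y$ have dimension $n-1$, the cell $r^-\varepsilon$ has dimension $1$, and $*_1$ becomes $*_0$. So $x=y$ by induction.
\end{proof}

\subsection{The walking \omegat-equivalence and its universal property}

We recall the definition of $\E$ in the form given in \cite[\S1.4]{HLOR}.

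\begin{const}
Let $\cQ$ be the free category on $f\colon p\to q$ and $g,g'\colon q\to p$. Put $\E^{(0)}\coloneqq\{p,q\}$ and $\E^{(1)}\coloneqq\cQ$, let $\imath_1$ be the inclusion, and define $\alpha_1,\beta_1\colon\Sigma\E^{(0)}\to\cQ$ by
\[
\alpha_1(\Sigma p)=gf,\quad\alpha_1(\Sigma q)=\id_p,\qquad
\beta_1(\Sigma p)=fg',\quad\beta_1(\Sigma q)=\id_q.
\]
For $k>1$, form the pushout
\begin{equation}\label{pushout}
\begin{tikzcd}[column sep=2.2cm]
\Sigma\E^{(k-2)}\amalg\Sigma\E^{(k-2)}
\arrow[r,"{[\alpha_{k-1},\beta_{k-1}]}"]
\arrow[d,"\Sigma\imath_{k-1}\amalg\Sigma\imath_{k-1}"']
&\E^{(k-1)}\arrow[d,"\imath_k"]\\
\Sigma\E^{(k-1)}\amalg\Sigma\E^{(k-1)}
\arrow[r,"{[\alpha_k,\beta_k]}"']
&\E^{(k)}.
\end{tikzcd}
\end{equation}
Then $\E$ is the colimit of the $\E^{(k)}$ along the $\imath_k$. We write $\alpha,\beta\colon\Sigma\E\to\E$ for the colimits of the $\alpha_k$ and of the $\beta_k$.
\end{const}

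By induction on $k$, the pushout \eqref{pushout} freely attaches two $k$-cells for each generator of dimension $k-1$. Thus $\E$ is a polygraph, whose generators of positive dimension are obtained from $f,g,g'$ by iterating the operations $\alpha(\Sigma-)$ and $\beta(\Sigma-)$.

\begin{lem}\label{recursion}
Naturally in $\cD$, an $\omega$-functor $F\colon\E\to\cD$ is the same as an $\omega$-functor $F\colon\cQ\to\cD$ together with $\omega$-functors $A\colon\E\to\cD(Fp,Fp)$ and $B\colon\E\to\cD(Fq,Fq)$ such that
\[
Ap=F(gf),\quad Aq=\id_{Fp},\qquad Bp=F(fg'),\quad Bq=\id_{Fq}.
\]
\end{lem}

\begin{proof}
Stack the squares \eqref{pushout} vertically and pass to the colimit. This exhibits $\E$ as the pushout of
\[
\Sigma\E\amalg\Sigma\E\longleftarrow\Sigma\E^{(0)}\amalg\Sigma\E^{(0)}\xrightarrow{[\alpha_1,\beta_1]}\cQ.
\]
Now apply the universal property of $\Sigma$.
\end{proof}

\begin{prop}\label{Egroupoidal}
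The $\omega$-category $\E$ is groupoidal.
\end{prop}

\begin{proof}
Let $n>0$. The generating $n$-cells come in triples $e\colon a\to b$ and $e^L,e^R\colon b\to a$ with
\[
e^L*_{n-1}e\sim\id_a\quad\text{and}\quad e*_{n-1}e^R\sim\id_b.
\]
Indeed, the cells $\alpha(\Sigma f)$ and $\beta(\Sigma f)$ show that $(f,g,g')$ is such a triple, and the operations $\alpha(\Sigma-)$ and $\beta(\Sigma-)$ preserve such triples. Every $n$-cell is a composite of generating $n$-cells and identities.

Consider the $n$-cells $x\colon a\to b$ for which $b\sim a$. They include the generators and the identities. They are closed under $*_{n-1}$ because $\sim$ is transitive, and under $*_k$ for $k<n-1$ because $\sim$ is compatible with $*_k$. So they exhaust the $n$-cells. As $n$ is arbitrary, $\sim$ is symmetric.

Now consider the $n$-cells of $\tr n\E$ that are invertible for $*_{n-1}$. They include the identities. They also include the classes of the generators, since a morphism with a left and a right inverse is invertible and both are then its inverse. They are closed under $*_{n-1}$ and, by interchange, under $*_k$ for $k<n-1$. Hence every $n$-cell of $\tr n\E$ is invertible, which is the condition of Definition~\ref{groupoidal}.
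\end{proof}

In the next section we deduce the main result from Lemma~\ref{recursion} and Proposition~\ref{Egroupoidal}.

\begin{thm}\label{main}
The $\omega$-category $\E$ is contractible: $\E\to\cC_0$ is a weak equivalence of the canonical model structure.
\end{thm}

\section{The contraction of the walking \omegat-equivalence}

\subsection{Cylinders in an \texorpdfstring{$n$}{n}-category}

By recursion on $n$, we associate with every $n$-category $\cD$ a category internal to $n$-categories, in a way that is \emph{functorial in $\cD$ and preserves finite products}. It consists of an $n$-category $\Gamma\cD$ and $\omega$-functors
\[
s,t\colon\Gamma\cD\to\cD,\qquad 1\colon\cD\to\Gamma\cD,\qquad
\bullet\colon\Gamma\cD\times_{\cD}\Gamma\cD\to\Gamma\cD,
\]
which satisfy the axioms for the source, target, units and composition of a category. A cell $\xi$ of $\Gamma\cD$ with $s\xi=x$ and $t\xi=x'$ is called a \emph{cylinder} and written $\xi\colon x\Rightarrow x'$. For $n=1$, the construction gives the arrow category.

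\begin{const}\label{cylinders}
For $n=0$, let $\Gamma\cD\coloneqq\cD$, with $s$, $t$ and $1$ the identity.

Let $n>0$. The homs of $\cD$ are $(n-1)$-categories, so $\Gamma$ is already defined on them. As it preserves finite products, applying it to the composition of $\cD$ gives $\omega$-functors
\[
\Gamma(\cD(b,c))\times\Gamma(\cD(a,b))\to\Gamma(\cD(a,c)),\qquad(\eta,\xi)\mapsto\eta\xi,
\]
which are associative and unital and commute with $s$, $t$, $1$ and $\bullet$. In other words, for each $k\geq0$ there is a $2$-category $\cD_{[k]}$ with the same objects as $\cD$, whose $1$-cells and $2$-cells from $a$ to $b$ are the $k$-cells of $\cD(a,b)$ and of $\Gamma(\cD(a,b))$, respectively. As usual, we write $y\xi$ for $1_y\xi$ and $\eta x$ for $\eta1_x$.

The objects of $\Gamma\cD$ are the $1$-cells of $\cD$. The hom from $u\colon a\to a'$ to $v\colon b\to b'$ is the fiber product of $(n-1)$-categories
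\[
(\Gamma\cD)(u,v)\coloneqq
\{(x,x',\xi)\in\cD(a,b)\times\cD(a',b')\times\Gamma(\cD(a,b'))\mid\xi\colon vx\Rightarrow x'u\}.
\]
Its $k$-cells are thus the squares
\[
\begin{tikzcd}
a\arrow[r,"x"]\arrow[d,"u"']
&b\arrow[d,"v"]\arrow[dl,Rightarrow,shorten <=6pt,shorten >=6pt,"\xi"']\\
a'\arrow[r,"{x'}"']&b'
\end{tikzcd}
\]
in the $2$-category $\cD_{[k]}$. Composition in $\Gamma\cD$ is horizontal pasting, and $\bullet$ is vertical pasting:
\begin{align}
(y,y',\eta)*_0(x,x',\xi)&\coloneqq(yx,\ y'x',\ y'\xi\bullet\eta x),\label{horizontal}\\
(x',x'',\xi')\bullet(x,x',\xi)&\coloneqq(x,\ x'',\ \xi'u\bullet v'\xi),\label{vertical}
\end{align}
where $\eta\colon wy\Rightarrow y'v$ and $\xi'\colon v'x'\Rightarrow x''u'$. The identity of $u$ is $(\id_a,\id_{a'},1_u)$. The remaining structure is given on objects by
\[
su=a,\qquad tu=a',\qquad 1_a=\id_a,\qquad u'\bullet u=u'u,
\]
and on homs by $s(x,x',\xi)=x$, $t(x,x',\xi)=x'$ and $1\colon x\mapsto(x,x,1_x)$.
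\end{const}

\begin{lem}
The recursive step of Construction~\ref{cylinders} defines a category internal to $n$-categories, which is functorial in $\cD$ and preserves finite products.
\end{lem}

\begin{proof}
On homs, all the operations are composites of $\omega$-functors, hence are $\omega$-functors. The equations that they must satisfy can be checked on the $k$-cells of the homs, one $k$ at a time. There they say that the squares in the $2$-category $\cD_{[k]}$ form a double category, which we recall how to verify.

The axioms involving $s$, $t$, $1$ or identities can be read off from the formulas. For associativity, the two bracketings of a triple composite have the same last component, namely
\[
z'y'\xi\bullet z'\eta x\bullet\zeta yx\quad\text{for \eqref{horizontal}},\qquad
\xi''u'u\bullet v''\xi'u\bullet v''v'\xi\quad\text{for \eqref{vertical}},
\]
where the third square is $(z,z',\zeta)$, respectively $(x'',x''',\xi'')\colon u''\to v''$. To see that $\bullet$ preserves $*_0$, complete $\xi,\eta,\xi'$ to a $2\times2$ grid with $\eta'\colon w'y'\Rightarrow y''v'$. The two ways of pasting the grid give
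\[
y''\xi'u\bullet(\eta'x'u\bullet w'y'\xi)\bullet w'\eta x
\quad\text{and}\quad
y''\xi'u\bullet(y''v'\xi\bullet\eta'vx)\bullet w'\eta x,
\]
and both terms in parentheses equal $\eta'\xi$ by interchange in $\cD_{[k]}$.

An $\omega$-functor $F\colon\cD\to\cD'$ acts by $u\mapsto Fu$ and $(x,x',\xi)\mapsto(Fx,Fx',(\Gamma F)\xi)$. This respects all the operations because $F$ induces $2$-functors $\cD_{[k]}\to\cD'_{[k]}$. Finally, finite products are preserved by passing to $1$-cells, to homs, to cylinders in homs and to fiber products, and hence by $\Gamma$.
\end{proof}

\begin{rmk}\label{lowcells}
For every $n$, the objects of $\Gamma\cD$ under $\bullet$ are, naturally in $\cD$, the $1$-cells of $\cD$ under $*_0$; for $n=0$, identify an element with its identity. Applied to the homs, this shows that $\cD_{[0]}$ is the $2$-category of cells of $\cD$ of dimension at most $2$. So a $1$-cell $u\to v$ of $\Gamma\cD$ is a triple $(x,x',\xi)$ in which $\xi\colon vx\to x'u$ is an ordinary $2$-cell of $\cD$, and for such triples the operation $\bullet$ in \eqref{horizontal} is $*_1$. This description of the $1$-cells also holds, trivially, for $n=0$.
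\end{rmk}

\begin{lem}\label{transport}
Let $\cD$ be a groupoidal $n$-category, and let $\Phi,\Psi$ be parallel $n$-cells of $\Gamma\cD$. If $s\Phi=s\Psi$, then $t\Phi=t\Psi$.
\end{lem}

\begin{proof}
For $n=0$ we have $s=t$. For $n>0$, the cells $\Phi=(x,x',\xi)$ and $\Psi=(x,y',\eta)$ lie in the same hom $(\Gamma\cD)(u,v)$. Then $\xi\colon vx\Rightarrow x'u$ and $\eta\colon vx\Rightarrow y'u$ are parallel $(n-1)$-cells of $\Gamma(\cD(a,b'))$ with $s\xi=s\eta$. By induction $x'u=y'u$. Since $x'$ and $y'$ are parallel, Lemma~\ref{cancellation} gives $x'=y'$.
\end{proof}

\subsection{Homotopies out of the walking \omegat-equivalence}

Given $\omega$-functors $F_0,F_1$ from $\E$ to an $n$-category $\cD$, a \emph{homotopy} from $F_0$ to $F_1$ is an $\omega$-functor $H\colon\E\to\Gamma\cD$ with $sH=F_0$ and $tH=F_1$.

\begin{prop}\label{extension}
Let $\cD$ be a groupoidal $n$-category, let $F_0,F_1\colon\E\to\cD$ be $\omega$-functors, and let $\phi$ be a $1$-cell of $\Gamma\cD$ with $s\phi=F_0f$ and $t\phi=F_1f$. Then there is a homotopy $H$ from $F_0$ to $F_1$ with $Hf=\phi$.
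\end{prop}

\begin{proof}
We use induction on $n$. If $n=0$, then $F_0f=\phi=F_1f$ is an identity. So $F_0$ and $F_1$ are the same constant $\omega$-functor, and we take $H=F_0$.

Let $n>0$. For $i=0,1$, write $p_i,q_i,f_i,g_i,g_i'$ for the images of $p,q,f,g,g'$ under $F_i$. Let $A_i$ and $B_i$ be the $\omega$-functors attached to $F_i$ by Lemma~\ref{recursion}, and consider the $2$-cells
\[
c_i\coloneqq A_if\colon g_if_i\to\id_{p_i}\quad\text{and}\quad
c_i'\coloneqq B_if\colon f_ig_i'\to\id_{q_i}
\]
of $\cD$. By Remark~\ref{lowcells} we have $\phi=(f_0,f_1,\xi)\colon u\to v$, for $1$-cells $u\colon p_0\to p_1$ and $v\colon q_0\to q_1$ and a $2$-cell $\xi\colon vf_0\to f_1u$.

We first define $H$ on $\cQ$. There are $2$-cells $\zeta\colon ug_0\to g_1v$ and $\zeta'\colon ug_0'\to g_1'v$ such that
\begin{align}
uc_0&\sim c_1u*_1g_1\xi*_1\zeta f_0,\label{left}\\
vc_0'&\sim c_1'v*_1f_1\zeta'*_1\xi g_0'.\label{right}
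\end{align}
Indeed, in $\tr2\cD$ these conditions read
\[
\zeta f_0=(c_1u*_1g_1\xi)^{-1}*_1uc_0
\quad\text{and}\quad
f_1\zeta'=(c_1'v)^{-1}*_1vc_0'*_1(\xi g_0')^{-1},
\]
and they have solutions by Lemma~\ref{division}. Put
\[
Hf\coloneqq\phi\colon u\to v,\quad
Hg\coloneqq(g_0,g_1,\zeta)\colon v\to u,\quad
Hg'\coloneqq(g_0',g_1',\zeta')\colon v\to u.
\]
By \eqref{horizontal}, we have $H(gf)=(g_0f_0,g_1f_1,\theta)$ and $H(fg')=(f_0g_0',f_1g_1',\theta')$, where
\[
\theta\coloneqq g_1\xi*_1\zeta f_0\quad\text{and}\quad\theta'\coloneqq f_1\zeta'*_1\xi g_0'.
\]

We now extend $H$ to $\E$. Whiskering $A_0$ and $A_1$ with $u$ gives two $\omega$-functors
\[
uA_0,\ A_1u\colon\E\to\cD(p_0,p_1)
\]
to a groupoidal $(n-1)$-category, which send $f$ to $uc_0$ and $c_1u$. By \eqref{left} there is a $3$-cell $\rho\colon uc_0\to c_1u*_1\theta$ in $\cD$. By Remark~\ref{lowcells}, this says precisely that $(uc_0,c_1u,\rho)$ is a $1$-cell $\theta\to\id_u$ of $\Gamma(\cD(p_0,p_1))$. The inductive hypothesis therefore provides a homotopy $K$ from $uA_0$ to $A_1u$ with $Kp=\theta$ and $Kq=\id_u$. By the definition of the homs of $\Gamma\cD$, we obtain an $\omega$-functor
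\[
A\coloneqq(A_0,A_1,K)\colon\E\to(\Gamma\cD)(u,u),
\]
which sends $p$ to $H(gf)$ and $q$ to the identity of the object $u$ of $\Gamma\cD$.

In the same way, \eqref{right} gives a $1$-cell $(vc_0',c_1'v,\rho')\colon\theta'\to\id_v$ of $\Gamma(\cD(q_0,q_1))$. By induction it extends to a homotopy $K'$ from $vB_0$ to $B_1v$, and
\[
B\coloneqq(B_0,B_1,K')\colon\E\to(\Gamma\cD)(v,v)
\]
sends $p$ to $H(fg')$ and $q$ to the identity of $v$.

By Lemma~\ref{recursion}, the data $(H|_{\cQ},A,B)$ define an $\omega$-functor $H\colon\E\to\Gamma\cD$. Their images under $s$ and $t$ are $(F_0|_{\cQ},A_0,B_0)$ and $(F_1|_{\cQ},A_1,B_1)$, so $sH=F_0$ and $tH=F_1$.
\end{proof}

\begin{rmk}
The proof shows why the two inverses are kept apart. If $g$ and $g'$ were the same generator, a single $2$-cell would have to solve both \eqref{left} and \eqref{right}.
\end{rmk}

It remains to apply the proposition to the truncations of $\E$ itself.

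\begin{proof}[Proof of Theorem~\ref{main} and of the Corollary]
Let $n\geq0$, and let $x,y$ be parallel $n$-cells of $\E$. By Proposition~\ref{Egroupoidal}, the $n$-category $\cD\coloneqq\tr n\E$ is groupoidal. Let $\pi\colon\E\to\cD$ be the quotient map. Applying Proposition~\ref{extension} to the $1$-cell
\[
(\id_{\pi p},\pi f,\id_{\pi f})\colon\id_{\pi p}\to\pi f
\]
of $\Gamma\cD$, we get a homotopy $H$ from the constant $\omega$-functor at $\pi p$ to $\pi$. The $n$-cells $Hx$ and $Hy$ are parallel, and $sHx=sHy$ because $sH$ is constant. Lemma~\ref{transport} gives $\pi x=\pi y$, that is, $x\sim y$. Since $\E$ is non-empty, it is contractible by Remark~\ref{contractible}.

Finally, two parallel $k$-cells of $\tr n\E$ are the images of two parallel cells of $\E$ if $k\leq n$, and are equal if $k>n$. In both cases they are related by $\sim$, so $\tr n\E$ is contractible as well.
\end{proof}

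\end{document}
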